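\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cc}{\textup{cc}}
\newcommand{\Eucl}{\textup{Euc}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
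\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Ball-box theorem and Poincar\'e inequality\\
for continuous, horizontally regular vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_j=f_j\cdot\nabla$, $j=1,\dots,m$, be continuous vector fields in $\R^n$.
Suppose that the derivatives of the coefficients along the fields exist and are
continuous up to order $s-1$, and that the commutators of length at most $s$ span
$\R^n$. We assume neither Euclidean differentiability nor uniqueness of integral
curves. We prove a ball-box theorem, the doubling property and the
$(1,p)$-Poincar\'e inequality for every $p>1$.

For $p=1$ the inequality is false in this generality, at every step $s\ge2$. It
holds if the derivatives of top order are Dini continuous, or if the fields have
bounded divergence. In particular it holds for all H\"ormander vector fields of
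step $s$ with $C^{s-1}$ coefficients.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the regularity which a family $\HH=\{X_1,\dots,X_m\}$ of vector
fields $X_j=f_j\cdot\nabla$ in $\R^n$ must have for the basic estimates of
sub-Riemannian geometry to hold. To write down the commutators of length at most
$s$, one has to differentiate the coefficients $s-1$ times along the fields. We
determine what can be proved when these derivatives are continuous and nothing
more is known.

Our starting point is a theorem of Montanari and Morbidelli
\cite[Theorem~1.2]{MM}. It gives a ball-box inclusion, the doubling property and
the $(1,1)$-Poincar\'e inequality for a H\"ormander family of step $s$ with
continuous commutators, under two further assumptions. The coefficients are $C^1$
in the Euclidean sense, and their horizontal derivatives of order $s-1$ are
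Lipschitz for the control distance. Those authors raise the problem of removing the
first assumption, and observe that their almost exponential maps depend on the
uniqueness of integral curves. We drop both assumptions and keep only the following
one (see Definition~\ref{def:reg}).
\begin{itemize}
\item[(H)] \emph{The $f_j$ are continuous. For $k\le s$ the horizontal derivatives
$X_{j_1}\cdots X_{j_{k-1}}f_{j_k}$ exist and are continuous. The nested commutators
$Y_1,\dots,Y_q$ of length at most $s$ span $\R^n$ at every point.}
\end{itemize}

Let $\ell_i$ be the length of $Y_i$. For $I=(i_1,\dots,i_n)$ put
$\lambda_I=\det[Y_{i_1},\dots,Y_{i_n}]$ and $\ell(I)=\ell_{i_1}+\dots+\ell_{i_n}$.
We write $B_{\cc}$ for the Carnot--Carath\'eodory balls and $B_\varrho$ for the
larger balls defined by all the weighted commutators. Fix a bounded set
$\Omega\subset\R^n$, and let $\omega$ be the horizontal modulus of continuity near
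$\Omega$ of the derivatives of order $s-1$; see \eqref{omega}. The role of the
almost exponential map is taken by an explicit polynomial map $E_{I,x,r}$, defined
in \eqref{defE}.

\begin{theorem}\label{thm:bb}
Assume \textup{(H)}. There are $C>1$ and $\e_0>0$ with the following property. Let
$x\in\Omega$, $r<C^{-1}$, and let $I$ satisfy
$|\lambda_I(x)|r^{\ell(I)}\ge\frac12\max_J|\lambda_J(x)|r^{\ell(J)}$. Then
$E=E_{I,x,r}$ is one-to-one on $B_\Eucl(\e_0)$, it satisfies there
$\frac12\le\det dE/(\lambda_I(x)r^{\ell(I)})\le2$, and
\begin{equation}\label{inclusions}
B_\varrho(x,r/C)\subset E(B_\Eucl(\e_0))\subset B_{\cc}(x,r).
\end{equation}
Consequently $|B_{\cc}(x,r)|$ is comparable to $\max_J|\lambda_J(x)|r^{\ell(J)}$,
and $|B_{\cc}(x,2r)|\le C|B_{\cc}(x,r)|$.
\end{theorem}

Next we turn to the Poincar\'e inequality. Write $|Xu|=\sum_j|X_ju|$.

\begin{theorem}\label{thm:poinc}
Assume \textup{(H)}.
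\begin{itemize}
\item[(a)] For every $p>1$ there is $C$ such that, for $x\in\Omega$, $r<C^{-1}$ and
$u\in C^1(\R^n)$,
\begin{equation}\label{poinc}
\fint_{B_{\cc}(x,r)}|u-u_{B_{\cc}(x,r)}|\le
Cr\Big(\fint_{B_{\cc}(x,Cr)}|Xu|^p\Big)^{1/p}.
\end{equation}
\item[(b)] The same holds with $p=1$ if $\int_0^1\omega(r)\,dr/r<\infty$, or if the
distributions $\dive f_j$ are locally bounded functions.
\end{itemize}
\end{theorem}

The exponent $p=1$ cannot be included in (a).

\begin{theorem}\label{thm:ex}
For every $s\ge2$ there are two vector fields in $\R^2$ which satisfy \textup{(H)},
with $\omega(r)=O(|\log r|^{-1/2})$ on bounded sets, and there are a point $x$ and
smooth functions $u_k$ such that
\[
\lim_{k}\int_K|Xu_k|=0,\qquad \lim_{k}\int_B|u_k-(u_k)_B|>0
\]
for every compact set $K$ and every small ball $B=B_{\cc}(x,r)$.
\end{theorem}

Thus the range of exponents under (H) is exactly $p>1$. We do not determine which
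moduli between the Dini ones and $|\log r|^{-1/2}$ suffice for $p=1$.

For smooth fields, Theorems~\ref{thm:bb} and~\ref{thm:poinc} go back to Nagel, Stein
and Wainger \cite{NSW} and to Jerison \cite{J}. The families of
\cite[Theorem~1.2]{MM} satisfy (H), because their distance induces the Euclidean
topology \cite[Section~4]{MM}, and they satisfy both conditions in (b). The
injectivity radius in \cite{MM} comes from a covering argument, whereas all our
constants are controlled by the data listed in Subsection~\ref{sub:classes}.
Bramanti, Brandolini and Pedroni \cite{BBP} proved the doubling property for
Euclidean $C^{s-1}$ coefficients, but required $C^{s-1,1}$ for the Poincar\'e
inequality. Part (b) removes that additional derivative.

Let us describe the method. We never differentiate a flow. Instead we use the
polynomial which predicts, up to an error $o(r^s)$, the endpoint of any curve of
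length $r$ from its iterated integrals. These polynomials are almost compatible
with translations in a free nilpotent group, and this gives Theorem~\ref{thm:bb}.
For Theorem~\ref{thm:poinc} we compare averaged gradients of $u$ at consecutive
scales. The error at each scale is a product of two flatness numbers, one for the
coefficients and one for $u$. Under the Dini condition the errors are summable. In
general we sum them, for Lipschitz $u$, by a square function estimate of the type
proved by Dorronsoro \cite{D} in $\R^n$ and in \cite{FO,R} for Heisenberg and Carnot
groups. Here it has to be proved for the coefficients and the geometry they define
at the same time. A Lipschitz truncation, in the spirit of Keith and Zhong
\cite{KZ}, then gives every $p>1$. The curve behind Theorem~\ref{thm:ex} is modelled
on Kozhevnikov's vertical curves of zero area in the Heisenberg group \cite{K}, which
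are also built from lacunary series.

We end with some other work on rough vector fields. The Poincar\'e inequalities in
\cite{LM,Ma,MM2,Ba} require at least Euclidean Lipschitz coefficients. Their
remaining assumptions bear on commutators or on exponential maps, and we do not claim
to recover them. For fields which are not Lipschitz, there are results for special
structures: certain corank one bundles of step two \cite{T}, the fields associated
with intrinsic Lipschitz graphs \cite{CMPS}, and the filiform-type fields of
Eriksson-Bique and Le Donne \cite{EL}, whose coefficients depend on one variable.
Finally, \cite{X} disproves the $(1,1)$-Poincar\'e inequality for a different class
of spaces, the metric doubling deformations of the Heisenberg group, also by cutting
off across a separating set.

\section{Preliminary facts on horizontal regularity}

\subsection{Regularity classes and distances}\label{sub:classes}

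\begin{definition}\label{def:reg}
Let $g,h$ be continuous. We write $X_jg=h$ if $(g\circ\gamma)'=h\circ\gamma$ for
every integral curve $\gamma$ of $X_j$. By Peano's theorem, $g$ determines $h$. For
a word $w=w_1\cdots w_k$ in the letters $1,\dots,m$, put $|w|=k$ and
$X^w=X_{w_1}\cdots X_{w_k}$. We say that $g\in C^k_\HH$ if $X^wg$ exists in this
sense for all $|w|\le k$.
\end{definition}

A smooth function of $C^k_\HH$ functions is in $C^k_\HH$, and the usual chain rule
holds. Since $X_j\id=f_j$, the regularity in (H) means that $\id\in C^s_\HH$.

\paragraph{Distances.}
A \emph{control} of length $T$ is a function $c$ from $[0,T]$ to the set of signed
coordinate vectors of $\R^m$ which is locally constant outside a countable set. An
\emph{admissible curve} is a Lipschitz solution of $\dot\gamma=\sum_jc_jf_j(\gamma)$.
For short controls there is at least one such curve from each point. If
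$g\in C^1_\HH$, then $g\circ\gamma$ is continuous and has the bounded derivative
$\sum_jc_jX_jg(\gamma)$ outside a countable set, so it is the integral of this
derivative. Let $d(x,y)$ be the infimum of the lengths of admissible curves from $x$
to $y$, and let $B(x,r)$ be the corresponding balls.

The distance $\varrho(x,y)$ is the infimum of the $r$ such that a Lipschitz curve
$\gamma$ on $[0,1]$ joins $x$ to $y$ with
$\dot\gamma=\sum_ib_ir^{\ell_i}Y_i(\gamma)$ and $|b|\le1$ a.e. The distance $d_{\cc}$
is defined in the same way using only $X_1,\dots,X_m$. Thus
$B(x,r)\subset B_{\cc}(x,r)\subset B_\varrho(x,r)$.

\paragraph{Constants.}
Let $\Omega_0$ be the closed $1$-neighbourhood of $\Omega$, and put
\begin{equation}\label{omega}
\omega(r)=r+\sup|X^w\id(\gamma(T))-X^w\id(\gamma(0))|,
\end{equation}
where $|w|=s$ and $\gamma$ runs over admissible curves in $\Omega_0$ of length
$T\le r$. The function $\omega$ is increasing and subadditive, and $\omega(0+)=0$.
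Unless otherwise stated, constants depend only on $n,m,s,\omega$, on
$\sup_{\Omega_0}|X^w\id|$ for $1\le|w|\le s$, and on $\inf_\Omega\max_I|\lambda_I|$.
In Theorem~\ref{thm:poinc} they also depend on $p$, or on the bound for the
divergence when that is used.

\subsection{Taylor formula and commutators}

\paragraph{The free group.}
Let $\g$ be the Lie algebra generated by letters $\mathbf e_1,\dots,\mathbf e_m$ in
the free associative algebra truncated at degree $s$. Let $\G=\exp\g$, with identity
$1$, dilations $\delta_r$, dimension $N$ and homogeneous dimension $Q$. Write $\xi_w$
for the coefficient of the word $w$ in $\xi$. We use exponential coordinates, with
Euclidean norm $\|\cdot\|$ and Lebesgue measure. Let $L_j$ be the left invariant field
given by $\mathbf e_j$, and let $L=(L_1,\dots,L_m)$.

Let $|\xi|$ be the distance $d(1,\xi)$ for the family $L$, and put
$\BB_r=\{|\xi|<r\}$. On bounded sets,
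\[
C^{-1}\|\xi-\zeta\|\le|\zeta^{-1}\xi|\le C\|\xi-\zeta\|^{1/s}.
\]
The \emph{signature} of a control is the endpoint $\xi$ of the curve in $\G$ which it
drives from $1$. Its coefficients $\xi_w$ are the iterated integrals of the control.

For $k\le s$ let $\PP_k$ be the span of the functions $\xi_w$ with $|w|\le k$. It is
invariant under left and right translations and consists of polynomials of degree at
most $k$. Each $P\in\PP_k$ equals $\sum_wL^wP(1)\xi_w$, and the coefficients $L^wP(1)$
can be prescribed freely. We put
\[
\|P\|_r=\sum_w|L^wP(1)|\,r^{|w|}.
\]
By scaling, this norm is comparable to the supremum, and to the mean, of $|P|$ on
$\BB_r$. The same notation is used for vector valued $P$.

\paragraph{The endpoint polynomial.}
For $x\in\R^n$ and $v\in\g$ define
\[
\Phi_x(\xi)=\sum_{|w|\le s}\xi_w\,X^w\id(x),\qquad
f_v=\sum_wv_wX^w\id,\qquad X_v=f_v\cdot\nabla .
\]
Then $d\Phi_x(1)v=f_v(x)$. If $v_1,\dots,v_q$ are the nested commutators of the
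letters, then $Y_i=X_{v_i}$; this is the definition of commutator used in \cite{MM}.
The map in Theorem~\ref{thm:bb} is
\begin{equation}\label{defE}
E_{I,x,r}(h)=\Phi_x\Big(\exp\sum_{k=1}^nh_kr^{\ell_{i_k}}v_{i_k}\Big).
\end{equation}
The next lemma is the truncated Chen--Fliess expansion \cite{C,F}.

\begin{lemma}\label{lem:taylor}
Let $\gamma$ be an admissible curve from $x$ to $y$, of length at most $r$ and with
signature $\xi$. If $g\in C^k_\HH$ and $k\le s$, then
\begin{equation}\label{taylor}
\Big|g(y)-\sum_{|w|\le k}\xi_wX^wg(x)\Big|\le
Cr^k\max_{|w|=k}\operatorname*{osc}_\gamma X^wg .
\end{equation}
If $\id\in C^s_\HH$ and $\gamma$ lies in $\Omega_0$, then
\begin{equation}\label{almost}
\|\Phi_y-\Phi_x(\xi\,\cdot)\|_r\le C\omega(r)r^s .
\end{equation}
\end{lemma}

\begin{proof}
Iterate $k$ times the identity $g(\gamma(\tau))=g(x)+\sum_j\int_0^\tau c_jX_jg(\gamma)$
and freeze the last integrand at $x$. This gives \eqref{taylor}. The coefficient of
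$\eta_v$ in $\Phi_x(\xi\eta)$ is $\sum_{|w|\le s-|v|}\xi_wX^{wv}\id(x)$. Hence
\eqref{almost} follows from \eqref{taylor} with $g=X^v\id$ and $k=s-|v|$.
\end{proof}

As a first consequence, the two natural actions of a commutator agree. No rank
condition is needed here.

\begin{proposition}
Let $\id\in C^s_\HH$, let $v\in\g$ be homogeneous of degree $\ell\le s$, and let
$\psi\in C^1(\R^n)\cap C^\ell_\HH$. Then $\sum_wv_wX^w\psi=X_v\psi$.
\end{proposition}

\begin{proof}
Take a control with finitely many pieces and signature $e^v$, and rescale time by
$\tau$. The new signature is $e^{\tau^\ell v}$. If $y$ is the endpoint of a
corresponding curve from $x$, then \eqref{taylor} gives
$y=x+\tau^\ell f_v(x)+o(\tau^\ell)$ and
$\psi(y)=\psi(x)+\tau^\ell\sum_wv_wX^w\psi(x)+o(\tau^\ell)$. Now use the
differentiability of $\psi$ at $x$.
\end{proof}

Only continuity with respect to the length of finite broken lines was used. So the
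argument also proves \cite[Theorem~3.1]{MM}, without its $C^1$ assumption on the fields
or its Lipschitz assumptions.

\subsection{Lifting and charts}\label{sub:lift}

From now on we assume (H). We need a version of the Rothschild--Stein lifting
\cite{RS}; see \cite{BBP2} for nonsmooth fields with Euclidean regularity.

\begin{lemma}\label{lem:lift}
Let $x_0\in\Omega$. Near $z_0=(x_0,0)\in\R^n\times\R^{N-n}$ there are smooth functions
$b_j(x,t)$ such that the fields $\wt X_j=X_j+b_j\cdot\nabla_t$ satisfy \textup{(H)},
with modulus at most $C\omega$, and $d\wt\Phi_{z_0}(1)$ is invertible. The
neighbourhood, the derivatives of the $b_j$ and the norm of the inverse are controlled
uniformly in $x_0$.
\end{lemma}

\begin{proof}
The map $d\Phi_{x_0}(1)$ is onto. Let $\tau:\g\to\R^{N-n}$ be the orthogonal projection
onto its kernel. Then $\Theta=(\Phi_{x_0},\tau\circ\log)$ is a diffeomorphism near $1$,
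with uniform bounds. Put $b_j=(L_j(\tau\circ\log))\circ\Theta^{-1}$.

The coordinates $x$ belong to $C^s_{\wt\HH}$, with the same derivatives as before. Since
$\wt X_jt=b_j(x,t)$, induction and the chain rule give $t\in C^s_{\wt\HH}$. The
derivatives of $t$ of order $s$ are smooth functions of derivatives of $(x,t)$ of lower
order. They are therefore Lipschitz along admissible curves.

We claim that $\wt X^w\id(z_0)=L^w\Theta(1)$ for $|w|\le s$. For the $x$ components this
is the definition of $\Phi_{x_0}$. For the $t$ components argue by induction. The chain
rule expresses $\wt X^{wj}t(z_0)=\wt X^wb_j(z_0)$ in terms of the vectors
$\wt X^v\id(z_0)$ with $|v|\le|w|$. The same formula expresses $L^w(b_j\circ\Theta)(1)$
in terms of the vectors $L^v\Theta(1)$. This proves the claim, and hence
$d\wt\Phi_{z_0}(1)=d\Theta(1)$.
\end{proof}

Let $\pi(x,t)=x$. Admissible curves project to admissible curves. Conversely, they are
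lifted by solving an equation for $t$ which is smooth in $t$. Hence, for $z=(x,t)$ and
small $r$,
\begin{equation}\label{project}
\pi(\wt B(z,r))=B(x,r),\qquad \pi\circ\wt\Phi_z=\Phi_x .
\end{equation}

\paragraph{Charts.}
For the rest of this section we consider the lifted family and omit the tildes. All
points lie in $B(z_0,r_0)$, and all radii are less than $r_0$, where $r_0$ is a small
constant. Fix also a small $c_0>0$. A map $\Psi\in(\PP_s)^N$ is an \emph{$r$-chart at
$x$} if
\[
\Psi(1)=x,\qquad\|\Psi-\Phi_x\|_r\le c_0r^s .
\]
An $r$-chart is an $r'$-chart for all $r'\ge r$. The coefficients of any chart are close
to those of $\Phi_{z_0}$. So all charts are diffeomorphisms from a fixed neighbourhood
of $1$ onto sets containing a fixed closed Euclidean ball $W$ centred at $z_0$. The
derivatives of the charts and of their inverses are uniformly bounded.

\begin{lemma}\label{lem:free}
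If $c_0$ and $r_0$ are small, the following hold.
\begin{itemize}
\item[(a)] $d(x,y)\le C|x-y|^{1/s}$ for $y$ close to $x$.
\item[(b)] If $|\xi|\le Mr$ and $|y-\Phi_x(\xi)|\le M\omega(r)r^s$, then
$\|\Phi_y-\Phi_x(\xi\,\cdot)\|_r\le C_M\omega(r)r^s$.
\item[(c)] If $\Psi$ is an $r$-chart at $x$, then
$B(x,r/2)\subset\Psi(\BB_r)\subset B(x,2r)$ and
\begin{equation}\label{fchart}
f_j\circ\Psi=L_j\Phi_x+O(\omega(r)r^{s-1})\quad\text{on }\BB_r .
\end{equation}
In particular $|B(x,r)|$ is comparable to $r^Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a=|x-y|$ and $\xi=\Phi_x^{-1}(y)$, so that $|\xi|\le Ca^{1/s}$. Follow from $x$
a control with signature $\xi$ and length at most $Ca^{1/s}$. By \eqref{almost} the
endpoint $x_1$ satisfies $|x_1-y|\le C\omega(Ca^{1/s})a\le a/2$. Repeat from $x_1$, and
so on. The concatenation is an admissible curve from $x$ to $y$ of length at most
$Ca^{1/s}$.

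(b) By (a) and \eqref{almost}, some admissible curve of length $O(r)$ joins $x$ to $y$.
Its signature $\xi'$ satisfies $\Phi_x(\xi')=y+O(\omega(r)r^s)$. Therefore
$\|\xi'-\xi\|\le C\omega(r)r^s$, and \eqref{almost} gives the claim.

(c) If $\xi\in\BB_r$, follow a control with signature $\xi$ and length less than $r$.
The endpoint is within Euclidean distance $C(c_0+\omega(r))r^s$ of $\Psi(\xi)$, so
$d(x,\Psi(\xi))<2r$ by (a). Conversely, let a curve of length less than $2r$ and
signature $\xi'$ join $x$ to $y$. Then
\[
\|\Psi^{-1}(y)-\xi'\|\le C(c_0+\omega(r))r^s .
\]
If the length is less than $r/2$, this gives $\Psi^{-1}(y)\in\BB_r$. In all cases
\eqref{taylor} gives $f_j(y)=L_j\Phi_x(\xi')+O(\omega(r)r^{s-1})$. Replacing $\xi'$ by
$\Psi^{-1}(y)$ costs $O(r^s)$, and \eqref{fchart} follows because $r\le\omega(r)$.
\end{proof}

\section{The ball-box theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
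Fix $x,r,I$, lift at $x$, and put $z=(x,0)$ and $\omega=\omega(r)$. Define
\[
F(\xi)=\Phi_x(\delta_r\xi),\qquad
A_\xi v=\frac{d}{d\tau}F(\xi e^{\tau v})\Big|_{\tau=0}\quad(v\in\g).
\]
Below, $\xi$ and $\eta$ vary in a fixed bounded subset of $\G$. All functions of $\eta$
that occur are polynomials of bounded degree, so estimates for them may be
differentiated. Lemma~\ref{lem:free}(b) and \eqref{project} give
\begin{equation}\label{B1}
F(\xi\eta)=\Phi_{F(\xi)}(\delta_r\eta)+O(\omega r^s).
\end{equation}
We also have
\begin{equation}\label{B2}
F(\xi\eta)-F(\xi)=F(\eta)-x+O(\omega r^s)\qquad\text{if }|F(\xi)-x|\le r^s .
\end{equation}
Indeed, in this case $(F(\xi),0)=\wt\Phi_z(\zeta)$ with $\|\zeta\|\le Cr^s$, and so
$|\zeta|\le Cr$. Applying \eqref{B1} to $\xi$ and to $\delta_{1/r}\zeta$, we get
$F(\xi\eta)=\Phi_x(\zeta\,\delta_r\eta)+O(\omega r^s)$. Moreover
$\Phi_x(\zeta\,\delta_r\eta)-\Phi_x(\zeta)-\Phi_x(\delta_r\eta)+x=O(r\|\zeta\|)$, which
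proves \eqref{B2}.

\step{Step 1. Transport of the kernel.}
Let $v\in\ker A_1$ with $\|v\|\le1$. As long as $|F(e^{\tau v})-x|\le r^s$, formula
\eqref{B2} gives $\frac{d}{d\tau}F(e^{\tau v})=A_1v+O(\omega r^s)=O(\omega r^s)$. By
continuity, $F(e^{\tau v})=x+O(\omega r^s)$ for $0\le\tau\le1$. By \eqref{B2} again,
$F(e^{\tau v}\eta)-F(\eta)=O(\omega r^s)$. This is a polynomial in $\tau$ of degree at
most $s$. Differentiating at $\tau=0$, we obtain
\begin{equation}\label{kernel}
A_\eta\Ad_{\eta^{-1}}v=O(\omega r^s).
\end{equation}

\step{Step 2. The Jacobian.}
Put $R=A_\eta\Ad_{\eta^{-1}}-A_1$. Since
$Rv=\frac d{d\tau}[F(e^{\tau v}\eta)-F(e^{\tau v})]_{\tau=0}$, we have
$|Rv|\le Cr\|\delta_rv\|$. Let $\Pi$ be the orthogonal projection onto $\ker A_1$. By
\eqref{kernel},
\[
|R\Pi v|\le C\omega r^s\|v\|\le C\omega\|\delta_rv\| .
\]
Thus $R(1-\Pi)$ vanishes on $\ker A_1$, and $|R(1-\Pi)v|\le C\omega\|\delta_rv\|$. By the
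rank condition, every $y\in\R^n$ equals $A_1v$ for some $v$ with
$\|\delta_rv\|\le C|y|$. Hence $R(1-\Pi)=P_\eta A_1$ for a matrix $P_\eta=O(\omega)$. We
have shown that
\[
A_\eta=\big[(1+P_\eta)A_1+O(\omega r^s)\big]\Ad_\eta .
\]

Let $\iota h=\sum_kh_kv_{i_k}$ and $T=A_1\iota$, so that $E(h)=F(e^{\iota h})$ and
$\det T=\lambda_I(x)r^{\ell(I)}$. The choice of $I$ and Cramer's rule give
$\|T^{-1}A_1\|\le C$. With the rank condition this gives $\|T^{-1}\|\le Cr^{-s}$. Putting
$T_\eta=(1+P_\eta)T$, we conclude that
\begin{equation}\label{diff}
\|T_\eta^{-1}\|\le Cr^{-s},\qquad T_\eta^{-1}A_\eta=T^{-1}A_1+O(\omega+\|\eta\|).
\end{equation}
For $\eta=e^{\iota h}$ we have $dE(h)=A_\eta(\iota+O(|h|))$, and so
$T_\eta^{-1}dE(h)=1+O(\omega+|h|)$. This proves the Jacobian estimate for $|h|<2\e_0$, if
$\e_0$ and $r$ are small.

\step{Step 3. Injectivity.}
Suppose that $E(h)=E(h')$ with $|h|,|h'|<2\e_0$. Write $\xi=e^{\iota h}$ and
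$e^{\iota h'}=\xi e^v$. The Campbell--Hausdorff formula gives
$v=\iota(h'-h)+O(\e_0|h'-h|)$. Since $F(\xi e^v)=F(\xi)$, formula \eqref{B1} shows that
the polynomial $\eta\mapsto F(\xi e^v\eta)-F(\xi\eta)$ is $O(\omega r^s)$. It vanishes at
$\eta=1$, so it is $O(\omega r^s\|\eta\|)$. Taking $\eta=e^{kv}$ and summing, we find
\[
F(\xi e^{kv})-F(\xi)=O(\omega r^s\|v\|),\qquad k=0,\dots,s .
\]
The left side is a polynomial in $k$ of degree at most $s$. By interpolation, its
derivative at $0$ satisfies $A_\xi v=O(\omega r^s\|v\|)$. Apply $T_\xi^{-1}$ and use
\eqref{diff}. This gives $|h'-h|\le C(\e_0+\omega)|h'-h|$, whence $h=h'$.

\step{Step 4. The inclusions.}
For $\eta=e^{\iota h}$, formula \eqref{B1} gives
$r^{\ell_i}Y_i(E(h))=A_\eta v_i+O(\omega r^s)$. Hence
$|dE(h)^{-1}r^{\ell_i}Y_i(E(h))|\le C$ for all $i$. Consider a curve from $x$ with
velocity $\sum_ib_i(cr)^{\ell_i}Y_i$, where $|b|\le1$ and $c\le1$. Its preimage under the
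diffeomorphism $E$ has speed at most $Cc$. For small $c$ it therefore stays in
$B_\Eucl(\e_0)$. On the other hand, Lemma~\ref{lem:free}(c) and \eqref{project} give
$\Phi_x(\BB_{r/2})\subset B(x,r)$. For small $\e_0$ we obtain
\begin{equation}\label{equiv}
B_\varrho(x,r/C)\subset E(B_\Eucl(\e_0))\subset B(x,r),
\end{equation}
which contains \eqref{inclusions}. The volume estimate follows by using
\eqref{inclusions} at the radii $r$ and $Cr$, and it implies the doubling property.
\end{proof}

\section{The Poincar\'e inequality}

If $s=1$, Theorem~\ref{thm:poinc} reduces to the Euclidean inequality, so let $s\ge2$. As
in \cite{J}, we treat the lifted family first. The conventions of
Subsection~\ref{sub:lift} remain in force until the last step of the proof.

For a $d$-Lipschitz function $u$, let $\Lip(u)$ be its Lipschitz constant, and put
\[
\lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},\qquad
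S(u;x,r)=\frac1r\fint_{B(x,r)}|u-u_{B(x,r)}| .
\]
If $u$ is $C^1$, then $\lip u\le|Xu|$.

\subsection{Flatness numbers and averaged derivatives}

We treat two cases together. Either $g=u$ is $d$-Lipschitz and $\nu=1$, or
$g=f=(f_1,\dots,f_m)$ and $\nu=s-1$. For $h\in C^\infty(W)$ let
$[h]=\sum_{1\le|\alpha|\le s}\sup_W|\partial^\alpha h|$. Define
\[
\beta(g;x,r)=\inf_h\Big\{r^{-\nu}\fint_{B(x,r)}|g-h|+r[h]\Big\},\qquad
\theta(x,r)=r+\beta(f;x,r).
\]
We usually omit $g$ from the notation. Taking $h$ constant in the first case, and
$h=(L\Phi_x)\circ\Phi_x^{-1}$ in the second, we get
\begin{equation}\label{size}
\beta(u;x,r)\le S(u;x,r)\le2\Lip(u),\qquad\theta(x,r)\le C\omega(r).
\end{equation}
If $B(y,r')\subset B(x,r)$ and $r'\le r$, then
$\beta(y,r')\le C(r/r')^{Q+\nu}\beta(x,r)$. We use this without comment.

For a function $U$ on $D\subset\G$, put $\err(U;D)=\inf_{P\in\PP_\nu}\fint_D|U-P|$. Let
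$\Psi$ be an $r$-chart at $x$. By Taylor's formula in $\G$, the function $h\circ\Psi$ is
within $Cr^{\nu+1}[h]$ of an element of $\PP_\nu$ on $\BB_r$. Hence
\begin{equation}\label{errbeta}
\err(g\circ\Psi;\BB_r)\le Cr^\nu\beta(x,2r).
\end{equation}
Conversely, if $g=f$, or if $g=u$ and $\Lip(u)\le1$, then
\begin{equation}\label{betaerr}
\beta(x,r/2)\le Cr^{-\nu}\err(g\circ\Psi;\BB_r)+Cr .
\end{equation}
Indeed, on $\BB_r$ the function $g\circ\Psi$ is within $Cr^\nu$ of $L\Phi_x$ or of $u(x)$,
respectively. So the nonconstant coefficients of a best approximating $P$ are bounded,
and we may take $h=P\circ\Psi^{-1}$.

\paragraph{Adapted charts.}
The charts $\Phi_x$ use derivatives at a single point, and we must replace them by
averaged ones. Let $\Pi_r$ be the orthogonal projection of $L^2(\BB_r)$ onto $\PP_{s-1}$.
It satisfies $\|\Pi_rU\|_r\le C\fint_{\BB_r}|U|$. Since coefficients can be prescribed
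freely, there is a unique $\Psi_{x,r}\in(\PP_s)^N$ with
\[
\Psi_{x,r}(1)=x,\qquad L_j\Psi_{x,r}=\Pi_r(f_j\circ\Phi_x)\quad(j=1,\dots,m).
\]
By \eqref{fchart}, $\|\Psi_{x,r}-\Phi_x\|_r\le C\omega(r)r^s$. Let $\xi\in\BB_{4r}$ and
$y=\Psi_{x,r}(\xi)$. Lemma~\ref{lem:free}(b) gives
$\|\Psi_{x,r}(\xi\,\cdot)-\Phi_y\|_r\le C\omega(r)r^s$. Thus, for each $\lambda\in(0,1]$,
the map $\Psi_{x,r}(\xi\,\cdot)$ is a $\lambda r$-chart at $y$ once $r$ is small in terms
of $\lambda$. This smallness is always understood below.

\begin{lemma}\label{lem:compat}
With this notation,
$\|\Psi_{y,\lambda r}-\Psi_{x,r}(\xi\,\cdot)\|_r\le C_\lambda\theta(x,10r)\,r^s$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(x,10r)$ and choose $h$ with
$r^{1-s}\fint_{B(x,10r)}|f-h|+r[h]\le C\theta$. Let $(z,r')$ be $(x,r)$ or
$(y,\lambda r)$. On $\BB_{5r}$ the function $h\circ\Phi_z$ is within
$Cr^s[h]\le C\theta r^{s-1}$ of an element of $\PP_{s-1}$, which $\Pi_{r'}$ fixes. Also
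$\fint_{\BB_{r'}}|(f-h)\circ\Phi_z|\le C_\lambda\theta r^{s-1}$. Therefore
\[
L\Psi_{z,r'}=h\circ\Phi_z+O(\theta r^{s-1})\quad\text{on }\BB_{5r}.
\]
On $\BB_r$ we have $\Phi_y-\Phi_x(\xi\,\cdot)=O(r^s)$, and so
$h\circ\Phi_y-h\circ\Phi_x(\xi\,\cdot)=O(\theta r^{s-1})$. Thus the polynomial
$\Psi_{y,\lambda r}-\Psi_{x,r}(\xi\,\cdot)$ has horizontal gradient $O(\theta r^{s-1})$ on
$\BB_r$. It also vanishes at $1$.
\end{proof}

\paragraph{Averaged derivatives.}
Write $\psi_r=r^{-Q}\psi\circ\delta_{1/r}$ for functions $\psi$ on $\G$. Fix a probability
density $\mu\in C_c^\infty(\BB_{1/2})$ which is positive on $\overline{\BB}_{1/4}$ and
satisfies $\mu(\xi^{-1})=\mu(\xi)$. Let $\rho\in(0,\frac12]$ be a parameter, to be fixed in
Proposition~\ref{prop:square}. Until then constants may depend on $\rho$, unless we say
otherwise.

Let $\phi$ be the density of the product
$\xi_0\,\delta_\rho(\xi_1)\,\delta_{\rho^2}(\xi_2)\cdots$, where the $\xi_i$ are independent
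with density $\mu$. Then $\phi\in C_c^\infty(\BB_1)$ and $\phi=\mu*\phi_\rho$. With
derivatives taken in the sense of distributions, define
\begin{equation}\label{nablar}
\nabla_rU(\xi)=\Big(\int(L^wU)(\xi\eta)\phi_r(\eta)\,d\eta\Big)_{|w|=\nu},\qquad
G(x,r)=\nabla_r(g\circ\Psi_{x,r})(1).
\end{equation}
The identity $\phi=\mu*\phi_\rho$ gives
\begin{equation}\label{refine}
\nabla_rU(1)=\int\nabla_{\rho r}U(\xi)\,\mu_r(\xi)\,d\xi .
\end{equation}

\begin{lemma}\label{lem:change}
Let $\Psi,\Psi'$ be $r$-charts at $x$ with $\|\Psi-\Psi'\|_r\le\tau r^s$.
\begin{itemize}
\item[(a)] If $\psi\in C^\infty_c(\BB_1)$, the images of $\psi_r\,d\xi$ under $\Psi$ and
$\Psi'$ have densities which differ by at most $C_\psi\tau r^{-Q}$.
\item[(b)] $|\nabla_r(g\circ\Psi)(1)-\nabla_r(g\circ\Psi')(1)|\le C\tau\beta(x,2r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both densities vanish outside $B(x,2r)$. For $y$ in this ball,
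$\|\Psi^{-1}(y)-\Psi'^{-1}(y)\|\le C\tau r^s$. The Euclidean gradient of $\psi_r$ is
$O(r^{-Q-s})$. The Jacobians differ by $O(\tau)$, because the coefficients of the two charts
do. This proves (a).

For (b), write $g=(g-h)+h$. Move the derivatives onto $\phi_r$ and use (a). This shows that
$g-h$ contributes at most $C\tau r^{-\nu}\fint_{B(x,2r)}|g-h|$. For $|w|=\nu$, Leibniz' rule
gives $|L^w(h\circ\Psi-h\circ\Psi')|\le C\tau r^{s-\nu}[h]\le C\tau r[h]$ on $\BB_r$. Take
the infimum over $h$.
\end{proof}

Combining the last two lemmas, for $\xi\in\BB_{4r}$ and $y=\Psi_{x,r}(\xi)$ we get
\begin{equation}\label{quadratic}
|G(y,\lambda r)-\nabla_{\lambda r}(g\circ\Psi_{x,r})(\xi)|\le
C_\lambda\,\theta(x,10r)\,\beta(y,2\lambda r).
\end{equation}
The product structure of the right side is the main point of the construction.

Let $K_r(x,\cdot)$ be the density of the image of $\mu_r\,d\xi$ under $\Psi_{x,r}$. It is a
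probability density, supported in $B(x,2r)$ and bounded by $Cr^{-Q}$. Given a ball
$B(x_0,R)$, we use the cutoff
\[
\chi(x)=\min\{1,(3-d(x,x_0)/R)_+\}.
\]

\begin{lemma}\label{lem:step}
Write $\theta=\theta(x,10r)$, $\beta=\beta(x,10r)$ and
$\overline G(x,r)=\int K_r(x,y)G(y,\rho r)\,dy$. Then
\begin{equation}\label{mart}
|G(x,r)-\overline G(x,r)|\le C\theta\beta .
\end{equation}
Let $r\le R$, and let $H$ be $M$-Lipschitz on the values of $G(\cdot,\rho r)$ in
$B(x_0,7R)$. Put $H_y=H(G(y,\rho r))$. Then
\begin{equation}\label{symm}
\Big|\iint\chi(x)K_r(x,y)(H_y-H_x)\,dy\,dx\Big|\le
CM\int_{B(x_0,5R)}\Big(\chi\theta+\frac rR\Big)\beta\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{mart} follows from \eqref{refine} and \eqref{quadratic}. Let $d(x,y)<2r$, so
that $y=\Psi_{x,r}(\xi)$ with $\xi\in\BB_{4r}$. We claim that
\begin{equation}\label{two}
|G(y,\rho r)-G(x,\rho r)|\le C\beta,\qquad|K_r(x,y)-K_r(y,x)|\le C\theta r^{-Q}.
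\end{equation}
The first bound follows from \eqref{quadratic} and from \eqref{errbeta} on $\BB_{5r}$, because
$\nabla_{\rho r}P$ is constant for $P\in\PP_\nu$.

For the second, we compute $K_r(y,x)$ with the chart $\Psi_{x,r}(\xi\,\cdot)$ in place of
$\Psi_{y,r}$. By Lemmas~\ref{lem:compat} and~\ref{lem:change}(a), the error is
$O(\theta r^{-Q})$. The result is $\mu_r(\xi^{-1})/|\det d\Psi_{x,r}(1)|$, while
$K_r(x,y)=\mu_r(\xi)/|\det d\Psi_{x,r}(\xi)|$. These differ by $O(r^{1-Q})$, and
$r\le\theta$.

By symmetry, the integral in \eqref{symm} equals
\[
\frac12\iint\Big[\chi(x)\big(K_r(x,y)-K_r(y,x)\big)+\big(\chi(x)-\chi(y)\big)K_r(y,x)\Big]
(H_y-H_x)\,dy\,dx .
\]
Now apply \eqref{two}.
\end{proof}

The next lemma controls $g$ in terms of $G$. It rests on an inequality in $\G$ which is proved
in the appendix.

\begin{lemma}\label{lem:coarse}
There are constants $\kappa\in(0,\frac18)$ and $C_1$, and for each $\e\in(0,\kappa)$ a number
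$\lambda=\lambda(\e)<\e$, all independent of $\rho$, with the following property. Let $r$ be
small in terms of $\e$ and $\rho$. For every array $a=(a_w)_{|w|=\nu}$ there is $P\in\PP_\nu$
with $L^wP=a_w$ for $|w|=\nu$ and
\[
r^{-\nu}\fint_{\BB_{\kappa r}}|g\circ\Psi_{x,r}-P|\le C_1\int K_r(x,y)
\Big(|G(y,\lambda r)-a|+\e\beta(y,2\e r)+\e\beta(y,2\lambda r)\Big)dy .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:app} at scale $r$ to $U=g\circ\Psi_{x,r}$, and recall that $\mu$ is bounded
below on $\BB_{1/4}$. For $y=\Psi_{x,r}(\xi)$, estimate \eqref{errbeta} gives
$r^{-\nu}\err(U;\xi\BB_{\e r})\le C\e\beta(y,2\e r)$, with $C$ independent of $\e$ and $\rho$. By
\eqref{quadratic} and \eqref{size},
$|\nabla_{\lambda r}U(\xi)-G(y,\lambda r)|\le\e\beta(y,2\lambda r)$ when $r$ is small.
\end{proof}

\subsection{A square function estimate}

\begin{proposition}\label{prop:square}
For small $R$ and every $d$-Lipschitz function $u$,
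\[
\int_0^R\!\fint_{B(x_0,R)}\theta(x,r)^2\,dx\,\frac{dr}r\le C\omega(R)^2,\qquad
\int_0^R\!\fint_{B(x_0,R)}\beta(u;x,r)^2\,dx\,\frac{dr}r\le C\Lip(u)^2 .
\]
\end{proposition}

\begin{proof}
Assume $\Lip(u)=1$. If $g=u$, put $\Lambda=1$ and $G_0=0$. If $g=f$, put $\Lambda=\omega(R)$ and
$G_0=(X^wf(x_0))_{|w|=s-1}$. By \eqref{size} and \eqref{fchart}, in both cases
\begin{equation}\label{bounded}
\beta(x,r)+|G(x,r)-G_0|\le C\Lambda\qquad\text{for }x\in B(x_0,10R),\ r\le10R .
\end{equation}
Define
\begin{gather*}
b(r)=\int\chi\,\beta(x,r)^2dx,\qquad\mathcal E(r)=\int\chi\,|G(x,r)-G_0|^2dx,\\
V(x,r)=\int K_r(x,y)|G(y,\rho r)-\overline G(x,r)|^2dy .
\end{gather*}
By \eqref{bounded}, $b$ and $\mathcal E$ are at most $C\Lambda^2R^Q$. Below, $r\le R$.

\step{Step 1. The variance controls $\beta$.}
Take $\rho=\lambda(\e)$ and apply Lemma~\ref{lem:coarse} with $a=\overline G(x,r)$. Use
\eqref{betaerr} at the radius $\kappa r$, square, and integrate against $\chi$. Note that
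$\int\chi(x)K_r(x,y)\,dx$ is at most $C(\chi(y)+r/R)$ and vanishes for $y\notin B(x_0,5R)$. Since
also $r\le R\le\Lambda$, we obtain
\begin{equation}\label{var}
b(\kappa r/2)\le C\int\chi V\,dx+C_2\e^2\big(b(2\e r)+b(2\rho r)\big)+C\Lambda^2R^{Q-1}r .
\end{equation}
Here $C_2$ does not depend on $\e$ or $\rho$. Choose $\e$ with $4C_2\e^2\le1$. \emph{This fixes
$\rho$, and hence $\phi$, for the rest of the paper.}

\step{Step 2. The energy controls the variance.}
By \eqref{mart} and \eqref{bounded},
\[
\int K_r(x,y)|G(y,\rho r)-G_0|^2dy=V+|\overline G-G_0|^2\ge
V+|G(x,r)-G_0|^2-C\Lambda\theta\beta ,
\]
where $\theta$ and $\beta$ are evaluated at $(x,10r)$. Integrate against $\chi$, and use
\eqref{symm} with $H=|\cdot-G_0|^2$ and $M=C\Lambda$. This gives
\begin{equation}\label{energy}
\int\chi V\,dx\le\mathcal E(\rho r)-\mathcal E(r)+C\Lambda\int\chi\,\theta\beta\,dx
+C\Lambda^2R^{Q-1}r .
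\end{equation}

\step{Step 3. Absorption.}
For $\sigma>0$ put $J_g=\int_\sigma^Rb(r)\,dr/r$, which is finite. Replacing $r$ by a fixed
multiple of $r$ in the integrand changes $J_g$ by at most $C\Lambda^2R^Q$. For the same reason,
the integral of $\mathcal E(\rho r)-\mathcal E(r)$ is at most $C\Lambda^2R^Q$. Integrate
\eqref{var} and \eqref{energy} over $(\sigma,R)$ with respect to $dr/r$. The term containing $C_2$
is absorbed, and the Cauchy--Schwarz inequality yields
\[
J_g\le C\Lambda^2R^Q+C\Lambda\big(J_f+\omega(R)^2R^Q\big)^{1/2}\big(J_g+\Lambda^2R^Q\big)^{1/2}.
\]
For $g=f$ the factor $\Lambda=\omega(R)$ is small, and so $J_f\le C\omega(R)^2R^Q$. For $g=u$ we
then get $J_u\le CR^Q$. Let $\sigma\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poinc}}

From now on $g=u$ and $\nu=1$. Put $A=10/\kappa$.

\step{Step 1. Inequalities with a small remainder.}
We claim that for every $\eta>0$ there is $r_\eta>0$ such that, for $r<r_\eta$ and all
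$d$-Lipschitz $u$,
\begin{equation}\label{asym}
S(u;x,r)\le C\fint_{B(x,Ar)}\lip u+\eta\Lip(u).
\end{equation}
Moreover, under either assumption in part (b) of the theorem, and for $u\in C^1$,
\begin{equation}\label{asym1}
S(u;x,r)\le C\fint_{B(x,Ar)}|Xu|+\eta\,\mathcal N,\qquad
\mathcal N=\sup_{r'\le r/4}\fint_{B(x,Ar)}S(u;y,r')\,dy .
\end{equation}
The constant $C$ does not depend on $\eta$.

Let $R=2r/\kappa$, so that $5R=Ar$. Take $\e\le\kappa/80$ and $\lambda=\lambda(\e)$. All constants
in this step are independent of $\e$, while $r$ is small in terms of $\e$. Apply
Lemma~\ref{lem:coarse} at the radius $R$ with $a=0$. Then $P$ is constant, and we get
\begin{equation}\label{first}
S(u;x,r)\le C\fint_{B(x,2R)}|G(y,\lambda R)|\,dy+C\e\,\mathcal N .
\end{equation}
Let $\chi$ be the cutoff for $B(x,R)$, and let $r_k=\lambda\rho^kR$. By \eqref{mart}, the triangle
inequality and \eqref{symm} with $H=|\cdot|$,
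\[
\int\chi|G(\cdot,r_k)|\le\int\chi|G(\cdot,r_{k+1})|+
C\int_{B(x,5R)}\Big(\theta(y,10r_k)+\frac{r_k}R\Big)\beta(y,10r_k)\,dy .
\]
We have $|G(y,r_k)|\le Cr_k^{-1}\sup_{B(y,2r_k)}|u-u(y)|$. So these functions are uniformly bounded,
and their upper limit is at most $C\lip u(y)$. Sum over $k$, using Fatou's lemma and
$\sum_kr_k/R\le2\e$. Together with \eqref{first}, this gives
\begin{equation}\label{key}
S(u;x,r)\le C\fint_{B(x,Ar)}\lip u+C\e\,\mathcal N+
C\sum_{k\ge0}\fint_{B(x,Ar)}\theta(y,10r_k)\beta(y,10r_k)\,dy .
\end{equation}

We have $\beta(y,10r_k)^2\le C\int_{10r_k}^{20r_k}\beta(y,r')^2dr'/r'$, and likewise for $\theta$. By
the Cauchy--Schwarz inequality and Proposition~\ref{prop:square}, the last sum is at most
$C\omega(R)\Lip(u)$. Since $\mathcal N\le2\Lip(u)$, this proves \eqref{asym}. By \eqref{size}, the
same sum is also at most $C\mathcal N\int_0^R\omega(r')\,dr'/r'$. This proves \eqref{asym1} in the
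Dini case.

Suppose now that the divergences are bounded. By Lemma~\ref{lem:lift} this property passes to the
lifted fields. Put $r'=\lambda R$, $\Psi=\Psi_{y,r'}$ and $\psi=\phi_{r'}\circ\Psi^{-1}$. For any
constant $c$,
\[
\int\psi X_ju=-\int(u-c)(X_j\psi+\psi\dive f_j).
\]
By \eqref{fchart}, $f_j\circ\Psi-L_j\Psi=O(\omega(r')r'^{\,s-1})$ on $\BB_{r'}$. Hence
$(X_j\psi)\circ\Psi=L_j\phi_{r'}+O(\omega(r')r'^{-Q-1})$. The Jacobian of $\Psi$ is constant on
$\BB_{r'}$ up to $O(r')$. It follows that
\[
|G(y,r')|\le C\fint_{B(y,2r')}|Xu|+C\omega(r')S(u;y,2r').
\]
Inserting this in \eqref{first} gives \eqref{asym1} again.

\step{Step 2. The case $p=1$.}
We first introduce notation for any $p\ge1$. Let $u\in C^1$, let $\tau>0$, and put
$\gamma=|Xu|+\tau$. Let $r_1<r_\eta$ be small, with $\eta$ to be chosen. Let $C_*$ be the best
constant in
\begin{equation}\label{best}
S(u;x,r)\le C_*\Big(\fint_{B(x,4Ar)}\gamma^p\Big)^{1/p},\qquad d(x,z_0)+4Ar\le r_1 .
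\end{equation}
It is finite, because $C_*\le2\Lip(u)/\tau$. We shall show that $C_*\le C+C_*/2$, with $C$ and $r_1$
independent of $u$ and $\tau$. We can then let $\tau\to0$. Observe that if $(x,r)$ is allowed in
\eqref{best}, then so is $(y,r')$ for $y\in B(x,3Ar)$ and $r'\le r/4$.

For $p=1$, \eqref{best} and Fubini's theorem give $\mathcal N\le CC_*\fint_{B(x,4Ar)}\gamma$. Thus
\eqref{asym1} gives $C_*\le C+C\eta C_*$, and we choose $\eta$ small.

\step{Step 3. The case $p>1$.}
Fix $(x,r)$ as in \eqref{best}, and write $aB=B(x,ar)$. By homogeneity we may assume
$\fint_{4AB}\gamma^p=1$. Let $M-1$ be the $p$-th root of the Hardy--Littlewood maximal function of
$\gamma^p\mathbf 1_{4AB}$. For $y\in3AB$ and $r'\le r/4$, \eqref{best} gives
\[
S(u;y,r')\le C_*M(y),\qquad S(u;y,r/4)\le CC_* .
\]
Telescoping over dyadic radii, we obtain
\begin{equation}\label{pointwise}
|u(y)-u(y')|\le CC_*\,d(y,y')\,(M(y)+M(y'))\qquad(y,y'\in AB)
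\end{equation}
when $d(y,y')\le r/8$. For larger distances we get the same bound by joining $y$ to $y'$ through $x$
with a bounded number of balls of radius $r/4$.

Let $t$ be large and put $F=\{y\in AB:M(y)\le t\}$. The weak type estimate gives
\[
|AB\setminus F|\le Ct^{-p}|B|,\qquad\int_{AB\setminus F}M\le C_pt^{1-p}|B| .
\]
In particular $F$ is not empty. By \eqref{pointwise} and McShane's theorem, $u|_F$ has an extension
$v$ with $\Lip(v)\le CC_*t$. At density points of $F$ we have $\lip(u-v)=0$. Hence
\[
\fint_{AB}\lip v\le C+CC_*t^{1-p}.
\]
Comparing with any point of $F$, we also get $|u-v|\le CC_*rM$ on $AB\setminus F$. Hence
$\fint_B|u-v|\le C_pC_*rt^{1-p}$. Now \eqref{asym}, applied to $v$, gives
\[
S(u;x,r)\le C+C_pC_*\big(t^{1-p}+\eta t\big).
\]
Choose first $t$ large and then $\eta$ small. This gives $C_*\le C+C_*/2$.

\step{Step 4. Return to the original family.}
We restore the tildes. Lift at $x\in\Omega$, put $z=(x,0)$, and let $\sigma(y,r)$ be the measure of
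$\{t:(y,t)\in\wt B(z,r)\}$. Two points $y,y'\in B(x,r)$ are joined by an admissible curve of length
less than $2r$. Its lifts define a map from the fibre over $y$ to the fibre over $y'$. This map is the
flow of an equation which is smooth in $t$, so its Jacobian is $1+O(r)$. Therefore
$\sigma(y,r)\le C\sigma(y',3r)$. Integrate over $y'$ and over $y$ in turn, and use \eqref{project}. We
find
\[
\sigma(y,r)\le\frac{Cr^Q}{|B(x,r)|},\qquad\sigma(y,3r)\ge\frac{r^Q}{C|B(x,r)|}
\qquad(y\in B(x,r)).
\]
Apply \eqref{best} to $u\circ\pi$ on $\wt B(z,3r)$. With a suitable constant $c$,
\[
\fint_{B(x,r)}|u-c|\le C\fint_{\wt B(z,3r)}|u\circ\pi-c|\le
Cr\Big(\fint_{B(x,12Ar)}|Xu|^p\Big)^{1/p}.
\]
By \eqref{equiv} and the doubling property, this is equivalent to \eqref{poinc}. \qed

\section{A counterexample at the endpoint}

In this section we prove Theorem~\ref{thm:ex}; the notation is independent of the previous ones. The
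model is the Grushin pair $\partial_x$, $x^{s-1}\partial_t$. We replace its singular line by a rough
curve $\Gamma$ which still separates the plane, but across which a cutoff costs arbitrarily little in
$L^1$. Constants depend only on $s$, and in Step~4 also on the compact set. The integer $k_0$ is large.

\step{Step 1. The curve.}
For $k>k_0$ put
\[
\alpha_k=k^{-\frac12}(k2^k)^{-\frac1s},\quad\beta_k=2k^{-\frac12}(k2^k)^{-\frac{s-1}s},\quad
x_k(\sigma)=\alpha_k\sin2^k\sigma,\quad p_k(\sigma)=\beta_k\cos2^k\sigma .
\]
The mean of $p_kx_k'$ is $k^{-2}$. Over any interval of length $h$, the integral of $p_kx_l'$ is
$O(\beta_k\alpha_l)$ if $k\ne l$, and $k^{-2}h+O(\beta_k\alpha_k)$ if $k=l$. We may therefore define
continuous functions
\[
\mathsf x=\sum_kx_k,\qquad\mathsf p=\sum_kp_k,\qquad
\mathsf t(\sigma)=\sum_{k,l}\int_0^\sigma p_kx_l' .
\]
Here $\mathsf x$ and $\mathsf p$ are bounded, and $\mathsf t(\sigma)\to\pm\infty$ as
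$\sigma\to\pm\infty$. Let $\Gamma(\sigma)=(\mathsf x(\sigma),\mathsf t(\sigma))$, and put
\[
\ell(h)=\max\{k_0,\log_2(1/|h|)\},\qquad\eta(h)=(|h|/\ell(h))^{1/s}.
\]
Write $\Delta$ for the increment from $\sigma$ to $\sigma+h$. We claim that
\begin{equation}\label{curve}
|\Delta\mathsf x|\le C\ell^{-\frac12}\eta,\qquad|\Delta\mathsf p|\le C\ell^{-\frac12}\eta^{s-1},
\qquad\tfrac12\eta^s\le|\Delta\mathsf t-\mathsf p(\sigma)\Delta\mathsf x|\le2\eta^s .
\end{equation}

Let $m_k=\min\{1,2^k|h|\}$. Summing geometric series gives
$\sum_k\alpha_km_k\le C\ell^{-1/2}\eta$ and $\sum_k\beta_km_k\le C\ell^{-1/2}\eta^{s-1}$. This proves
the first two bounds. Next,
\[
\Delta\mathsf t-\mathsf p(\sigma)\Delta\mathsf x=\sum_{k,l}I_{kl},\qquad
I_{kl}=\int_\sigma^{\sigma+h}(p_k-p_k(\sigma))\,x_l' .
\]
We have $I_{kl}=O(\beta_km_k\alpha_lm_l)$, except that $k^{-2}h$ must be added when $k=l$ and
$2^k|h|>1$. This is immediate if $2^l|h|\le1$. It follows by integration by parts if $2^k|h|\le1$. In
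the remaining case it follows from the estimates above for the integral of $p_kx_l'$. Hence the sum
equals
\[
h\sum_{k>\ell}k^{-2}+O(\eta^s/\ell)=h/\ell+O(|h|/\ell^2),
\]
and \eqref{curve} is proved. In particular $\Gamma$ is one-to-one.

\step{Step 2. The vector fields.}
For $q=(x,t)$ define
\[
\xi_\sigma=x-\mathsf x(\sigma),\qquad\theta_\sigma=t-\mathsf t(\sigma)-\mathsf p(\sigma)\xi_\sigma,
\qquad D(q,\sigma)=(\xi_\sigma^{2s}+\theta_\sigma^2)^{1/2s}.
\]
By the intermediate value theorem we can choose $\sigma_q$ with $\theta_{\sigma_q}(q)=0$. Put
$\rho=\rho(q)=|\xi_{\sigma_q}(q)|$. We have
\[
\xi_{\sigma+h}=\xi_\sigma-\Delta\mathsf x,\qquad
\theta_{\sigma+h}=\theta_\sigma-(\Delta\mathsf t-\mathsf p(\sigma)\Delta\mathsf x)
-\xi_{\sigma+h}\Delta\mathsf p .
\]
Take $\sigma=\sigma_q$ and use \eqref{curve}. If $\eta(h)\le\rho$, then $|\xi_{\sigma+h}|\ge\rho/2$. If
$\eta(h)\ge\rho$, then $|\theta_{\sigma+h}|\ge\eta(h)^s/4$. Therefore
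\begin{equation}\label{quasi}
C^{-1}(\rho+\eta(h))\le D(q,\sigma_q+h)\le C(\rho+\eta(h)).
\end{equation}
In particular $\rho(q)=0$ exactly when $q\in\Gamma$. Outside $\Gamma$ put $W=D^{-4s}$ and
\[
a(q)=\frac{\int\mathsf p(\sigma)W(q,\sigma)\,d\sigma}{\int W(q,\sigma)\,d\sigma},\qquad
b(q)=x-\frac{\int\mathsf x(\sigma)W(q,\sigma)\,d\sigma}{\int W(q,\sigma)\,d\sigma}.
\]
At $\Gamma(\sigma)$ put $a=\mathsf p(\sigma)$ and $b=0$. Our vector fields are
\[
X_1=\partial_x+a\,\partial_t,\qquad X_2=b^{s-1}\partial_t .
\]

Fix $q\notin\Gamma$. Define $h_\rho>0$ by $\eta(h_\rho)=\rho$, and put
$\e(\rho)=\ell(h_\rho)^{-1/2}\le k_0^{-1/2}$. For small $\rho$, this is comparable to
$|\log\rho|^{-1/2}$. For $|h|\le h_\rho$ we have $\ell(h)^{-1/2}\le\e(\rho)$. For $|h|\ge h_\rho$ we have
\[
\ell(h)^{-1/2}\le\e(\rho)(\eta(h)/\rho)^{s/2},\qquad\eta(h)/\rho\ge(|h|/h_\rho)^{1/s}.
\]
By \eqref{quasi}, $\int W\,d\sigma$ is thus comparable to $h_\rho\rho^{-4s}$, and
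\begin{equation}\label{weight}
\int\ell(h)^{-1/2}\eta(h)^j\,W(q,\sigma_q+h)\,dh\le C\e(\rho)\rho^j\int W\,d\sigma
\qquad(1\le j\le s-1).
\end{equation}

Freeze $\sigma_q$ and use $(\xi,\theta)=(\xi_{\sigma_q},\theta_{\sigma_q})$ as coordinates. Then
$\partial_\xi\xi_\sigma=\partial_\theta\theta_\sigma=1$ and $\partial_\theta\xi_\sigma=0$. Moreover
$\partial_\xi\theta_\sigma=\mathsf p(\sigma_q)-\mathsf p(\sigma)=O(D^{s-1})$. By homogeneity,
$|\partial_\xi^i\partial_\theta^jW|\le C_{ij}\rho^{-i-sj}W$ at $q$. It follows that $a$ and $b$ are smooth
outside $\Gamma$. By \eqref{curve} and \eqref{weight}, at the point $q$ and for all $i,j\ge0$,
\begin{equation}\label{whitney}
\begin{aligned}
|\partial_\xi^i\partial_\theta^j(a-\mathsf p(\sigma_q))|&\le C_{ij}\e(\rho)\rho^{s-1-i-sj},\\
|\partial_\xi^i\partial_\theta^j(b-\xi)|&\le C_{ij}\e(\rho)\rho^{1-i-sj}.
\end{aligned}
\end{equation}
In particular $\rho/2\le|b|\le2\rho$, and $b$ has the sign of $\xi_{\sigma_q}(q)$.

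\step{Step 3. Verification of \textup{(H)}.}
In these coordinates $X_1=\partial_\xi+(a-\mathsf p(\sigma_q))\partial_\theta$ and
$X_2=b^{s-1}\partial_\theta$. Compare them with $Z_1=\partial_\xi$ and $Z_2=\xi^{s-1}\partial_\theta$ after
the dilation $(\xi,\theta)\mapsto(\xi/\rho,\theta/\rho^s)$. By \eqref{whitney}, at $q$ we have
$|X_jb|\le C$ and, for $|w|\le s$,
\begin{equation}\label{jets}
\begin{aligned}
X^w(a-\mathsf p(\sigma_q))&=O(\e(\rho)\rho^{s-1-|w|}),\\
X^wb^{s-1}&=P_w(\xi_{\sigma_q})+O(\e(\rho)\rho^{s-1-|w|}).
\end{aligned}
\end{equation}
Here $P_w(\xi)=Z^w\xi^{s-1}$. It is the $|w|$-th derivative of $\xi^{s-1}$ if $w=1\cdots1$, and it is zero
otherwise.

Let $q_0=\Gamma(\sigma_0)$ and $D=D(q,\sigma_0)$. As $q\to q_0$, \eqref{quasi} and \eqref{curve} give
$\rho\le CD$, $\mathsf p(\sigma_q)=\mathsf p(\sigma_0)+o(D^{s-1})$ and
$\xi_{\sigma_q}=\xi_{\sigma_0}+o(D)$. On $\Gamma$, define $X^wa=0$ for $w$ nonempty and
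$X^wb^{s-1}=P_w(0)$. Then, for $|w|\le s-1$ and all $q$ near $q_0$,
\begin{equation}\label{nearGamma}
\begin{aligned}
X^wa(q)&=X^wa(q_0)+o(D^{s-1-|w|}),\\
X^wb^{s-1}(q)&=P_w(\xi_{\sigma_0}(q))+o(D^{s-1-|w|}).
\end{aligned}
\end{equation}
So all these functions are continuous, and so is $b$.

Let $q(\tau)$ be an integral curve of $X_1$ or $X_2$ with $q(0)=q_0$. Along it $\xi_{\sigma_0}$ equals $\tau$
or $0$, respectively, and $|\frac d{d\tau}\theta_{\sigma_0}|\le CD^{s-1}$. The maximum $D^*$ of $D$ between
times $0$ and $\tau$ thus satisfies $(D^*)^s\le C|\tau|^s+C|\tau|(D^*)^{s-1}$. Hence $D\le C|\tau|$. By
\eqref{nearGamma}, the functions $X^wa$ and $X^wb^{s-1}$ with $|w|\le s-2$ are differentiable along the curve
at $\tau=0$, and their derivatives are the values we assigned. So the coefficients belong to $C^{s-1}_\HH$.

Outside $\Gamma$, the fields $X_1,X_2$ span $\R^2$. On $\Gamma$, the commutator
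$[X_1,\dots,[X_1,X_2]]$ of length $s$ equals $(s-1)!\,\partial_t$. Thus (H) holds.

To estimate $\omega$, consider an admissible curve of small length $r$. The function $b$ is Lipschitz along
it. If $\rho\ge\sqrt r$ on the whole curve, then \eqref{jets} with $|w|=s$ shows that the derivatives of order
$s-1$ oscillate by at most $C\sqrt r$. Otherwise $\rho\le C\sqrt r$ on the whole curve, and by \eqref{jets}
they oscillate by at most $C\e(C\sqrt r)$. Hence $\omega(r)\le C|\log r|^{-1/2}$.

\step{Step 4. The test functions.}
Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put $u_r=\zeta(b/r)$.
This function is smooth, because it vanishes near $\Gamma$. Moreover $|Xu_r|\le C/r$, and $Xu_r=0$ where
$\rho>4r$.

Let $K$ be compact. For $q\in K$ the parameter $\sigma_q$ lies in a bounded interval. By \eqref{quasi}, the set
$K\cap\{\rho\le4r\}$ is covered by $C/h_r$ sets of the form $\{D(\cdot,\sigma_i)\le Cr\}$. Each of them has area
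at most $Cr^{s+1}$. Therefore
\[
\int_K|Xu_r|\le\frac{Cr^s}{h_r}=\frac C{\ell(h_r)}\longrightarrow0\qquad\text{as }r\to0 .
\]
On the other hand, $u_r$ converges boundedly to the indicator of $\{b>0\}$. At the point
$\Gamma(0)+\tau(1,\mathsf p(0))$ we may take $\sigma_q=0$, so $b$ has the sign of $\tau$ there. Thus every
neighbourhood of $\Gamma(0)$ meets both open sets $\{b>0\}$ and $\{b<0\}$. By Theorem~\ref{thm:bb}, the balls
centred at $\Gamma(0)$ are such neighbourhoods. This proves Theorem~\ref{thm:ex}. \qed

\begin{remark}
The failure does not depend on the presence of singular points. Let $s=2$, and consider $X_1$ and
$X_2+\partial_y$ in $\R^3$. By \eqref{jets} their commutator is $(1+O(k_0^{-1/2}))\partial_t$ everywhere. So
they span a continuous contact distribution satisfying (H), and the same functions $u_r$ disprove
\eqref{poinc} for $p=1$.
\end{remark}

\appendix
\section{Appendix}

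\paragraph{An inequality in the free group.}
We prove here the estimate used in Lemma~\ref{lem:coarse}. We rely on the Poincar\'e inequality in $\G$ (see
\cite{J} or \cite[Section~11]{HK}): for smooth $V$,
\begin{equation}\label{group}
\int_{\BB_r}|V-V_{\BB_r}|\le Cr\sum_j\int_{\BB_{3r}}|L_jV| .
\end{equation}

\begin{lemma}\label{lem:app}
Let $\kappa=3^{-s}/8$ and $1\le\nu<s$. There is $C_0=C_0(m,s)$, and for each $\e\in(0,\kappa)$ there is
$\lambda\in(0,\e)$, with the following property. Define $\nabla_\lambda$ as in \eqref{nablar}, using any
probability density $\phi\in C_c^\infty(\BB_1)$. For every $U\in L^1(\BB_1)$ and every array
$a=(a_w)_{|w|=\nu}$ there is $P\in\PP_\nu$ with $L^wP=a_w$ for $|w|=\nu$ and
\[
\fint_{\BB_\kappa}|U-P|\le C_0\int_{\BB_{1/4}}\Big(|\nabla_\lambda U(\xi)-a|+\err(U;\xi\BB_\e)\Big)d\xi .
\]
\end{lemma}

\begin{proof}
Rescale, in exponential coordinates, a fixed smooth kernel with integral one and vanishing moments of orders
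$1,\dots,s$. We obtain $\psi$ with $\|\psi\|_{L^1}\le C$ and $\int\psi P=P(1)$ for $P\in\PP_s$. We make its
support so small that $|\xi^{-1}\eta\xi|<\e/4$ whenever $\psi(\eta)\ne0$ and $\xi\in\BB_1$. Put
\[
V(\xi)=\int\psi(\eta)U(\eta\xi)\,d\eta .
\]
Then $V$ is smooth, and $V(\xi)$ depends only on the values of $U$ in $\xi\BB_{\e/4}$. The map $U\mapsto V$
fixes $\PP_\nu$ and commutes with $\nabla_\lambda$.

Let $\zeta\in\BB_{1/4}$. Subtracting from $U$ a best approximating polynomial on $\zeta\BB_\e$, we get
\[
\fint_{\zeta\BB_{\e/4}}|U-V|\le C\err(U;\zeta\BB_\e),\qquad
\sup_{\zeta\BB_{\e/2}}|L_jL^wV|\le C_\e\err(U;\zeta\BB_\e)\quad(|w|=\nu).
\]
Write $L^{(\nu)}V=(L^wV)_{|w|=\nu}$. If $\lambda\le\e/4$ is small in terms of $C_\e$, the second bound gives
$|\nabla_\lambda V-L^{(\nu)}V|\le\err(U;\zeta\BB_\e)$ on $\zeta\BB_{\e/4}$, whatever $\phi$ is. Integrating over
$\zeta$, we obtain
\[
\int_{\BB_{1/8}}\Big(|U-V|+|\nabla_\lambda V-L^{(\nu)}V|\Big)\le C\int_{\BB_{1/4}}\err(U;\zeta\BB_\e)\,d\zeta .
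\]
By Minkowski's inequality, $\int_{\BB_{1/8}}|\nabla_\lambda V-a|\le C\int_{\BB_{1/4}}|\nabla_\lambda U-a|$.

Finally, choose the coefficients of $P$ in decreasing order of length. Take $a_w$ for $|w|=\nu$. For
$|w|<\nu$, require that $L^w(V-P)$ have mean zero on $\BB_{3^{|w|}\kappa}$. Applying \eqref{group} $\nu$ times
gives
\[
\int_{\BB_\kappa}|V-P|\le C\int_{\BB_{1/8}}|L^{(\nu)}V-a| .
\]
The last three estimates prove the lemma.
\end{proof}

\end{document}
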